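\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Optimal model selection for chains with infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether context trees can be selected with an oracle inequality in Kullback loss whose leading constant tends to $1$, a question left open by Garivier and Lerasle. For non-null, geometrically $\psi$-mixing chains, a resampling penalty achieves this in every polynomial collection of trees, with no restriction on depths or counts. It selects an asymptotically optimal Markov order for every such chain of infinite order, whereas AIC can lose a power of $n$. Over all binary trees, no estimator has a leading constant below $2\ln 2$, but a linear penalty achieves a finite constant with no logarithmic factor.
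\end{abstract}

\noindent{\bf Key words:} Context trees, Markov order, optimal model selection, resampling, slope heuristic.

\noindent{\bf 2020 Mathematics Subject Classification:} 62M09, 62G09.

\section{Introduction}

A model for a time series can be selected in order to identify the source or in order to predict it. For prediction, the reference result is that of Shibata \cite{Sh80}: Akaike's criterion \cite{Ak73} selects an autoregression that is asymptotically as good as the best one, provided that the true order is infinite. On a finite alphabet, the role of autoregressions is played by Markov chains, to which AIC was applied by Tong \cite{To75}, and by the context trees of Rissanen \cite{Ri83}. Most of the theory for these models concerns identification, see Csisz\'ar \& Shields \cite{CS00}, Csisz\'ar \& Talata \cite{CT06} and van Handel \cite{vH11}.

Less is known about prediction. B\"uhlmann \cite{Bu00} proposed to tune the tree by resampling. The closest work to ours is that of Garivier \& Lerasle \cite{GL11}. For geometrically $\phi$-mixing chains and trees whose contexts are all frequently observed, they prove oracle inequalities with penalties of BIC type, which exceed the variance term by a factor $\ln n$. They also establish a minimal penalty phenomenon. They leave open whether the leading constant can tend to $1$, as the slope heuristic predicts.

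We show that the answer is positive for polynomial collections of trees, and negative for the collection of all trees, whatever the data-driven procedure. For the latter collection we remove the factor $\ln n$. The method comes from the work of Lerasle \cite{Le09} on least-squares density estimation with independent data. He measures the complexity of a model by its expected estimation error instead of its dimension. He then shows that the actual error and its resampling estimate both concentrate around this quantity, at a scale negligible compared with the risk.

\subsection{Context tree estimators}

Let $A$ be an alphabet with $a\geq2$ letters and let $(X_i)_{i\in\mathbb{Z}}$ be a stationary process with values in $A$. For a word $w$ and a letter $b$, put $P(w)=\p(X_{-|w|}^{-1}=w)$ and $P_w(b)=P(wb)/P(w)$. Let $P_\infty(\cdot|x)$ be the law of $X_0$ given $X_{-\infty}^{-1}=x$. The loss of a transition kernel $Q$ is
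$$\ell(Q)=\int \KL\big(P_\infty(\cdot|x),Q(\cdot|x)\big)\,dP(x),$$
where $\KL$ is the Kullback divergence and $P$ also denotes the law of the past.

A \emph{tree} is a finite set $T$ of words, called leaves or contexts, such that every past has exactly one suffix in $T$. Its nodes are the suffixes of its leaves, its depth is the largest length of a leaf, and its dimension is $d_T=(a-1)|T|$. The tree $A^r$ is the Markov model of order $r$. Let $P_T$ be the kernel equal to $P_w$ on the pasts ending with $w\in T$. The bias of $T$ is $B_T=\ell(P_T)$.

We observe $X_{1-r_n},\dots,X_n$ and consider trees of depth at most $r_n$. The integer $r_n$ is arbitrary unless otherwise stated. Let $\bN_w\in\N^A$ be the vector of counts
$$\bN_w(b)=\#\{1\leq i\leq n:\ X_{i-|w|}^{i-1}=w,\ X_i=b\}.$$
For $\bk\in\N^A$, write $|\bk|=\sum_bk_b$, and put $N_w=|\bN_w|$ and $\mu_w=nP(w)$. The maximum likelihood estimator can have infinite loss, so we use the Krichevsky--Trofimov estimator $\hat P_T$. It equals $q_{\bN_w}$ on the leaf $w$, where
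$$q_{\bk}(b)=\frac{k_b+1/2}{|\bk|+a/2}.$$
Note that $q_0$ is the uniform law.

\subsection{Model selection}

Given a collection $\M_n$ of trees and a penalty, we select
\begin{equation}\label{sel}
\hat T\in\arg\min_{T\in\M_n}\{\Lk_n(T)+\pen(T)\},\qquad \Lk_n(T)=-\sum_{w\in T}\sum_{b\in A}\bN_w(b)\ln\frac{\bN_w(b)}{N_w}.
\end{equation}
Terms with a zero count are omitted in all such sums.

\medskip
\noindent{\bf Definition:} {\it An oracle inequality is a bound $\ell(\hat P_{\hat T})\leq C_n\min_{T\in\M_n}\ell(\hat P_T)+\rho_n$ holding with probability tending to $1$. Its leading constant is $C_n$. The selection is optimal if one can take $C_n\to1$ and $\rho_n=0$.}

\medskip
\noindent The ideal penalty is $n\ell(\hat P_T)-\Lk_n(T)$, up to a term that does not depend on $T$. We consider two ways to approximate it.

\subsubsection{The slope heuristic}

Take $\pen(T)=Kd_T$. The heuristic of Birg\'e \& Massart \cite{BM07} and Arlot \& Massart \cite{AM09} predicts a threshold $K_{\min}$ with three properties. The selected dimension is nearly maximal below $K_{\min}$, it collapses above $K_{\min}$, and the choice $K=2K_{\min}$ gives the leading constant $1$. AIC corresponds to $K=1$.

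\subsubsection{Resampling penalties}

Resampling penalties, in the sense of Arlot \cite{Ar09}, estimate the ideal penalty by reweighting the data. We use the leave-one-out scheme, in which each transition is predicted from the counts of the other ones. With $(e_b)_{b\in A}$ the canonical basis of $\R^A$, let
\begin{equation}\label{penW}
\pen_W(T)=\sum_{w\in T}\sum_{b\in A}\bN_w(b)\ln\frac{\bN_w(b)/N_w}{q_{\bN_w-e_b}(b)},\qquad \CV(T)=\Lk_n(T)+\pen_W(T).
\end{equation}
This penalty has no tuning parameter. Leave-one-out rules for time series were studied, in quadratic loss, by Burman \& Nolan \cite{BN92}.

\medskip
\noindent Section \ref{S2} contains the results for polynomial collections. Section \ref{S3} treats the Markov models and the collection of all trees. The proofs are in Section \ref{S4}, and the probabilistic tools are gathered in Section \ref{S5}.

\section{Main results}\label{S2}

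\subsection{Main assumptions}

Let $\beta(k)$ be the total variation distance between the law of $(X_{-\infty}^0,X_k^\infty)$ and the product of its two marginals.

\medskip
\noindent{\bf [N]} {\it There exists $p>0$ such that $P_\infty(b|x)\geq p$ for all $b$ and $x$.}

\noindent{\bf [B]} {\it There exist $C_\beta,c_\beta>0$ such that $\beta(k)\leq C_\beta e^{-c_\beta k}$ for all $k\geq1$.}

\noindent{\bf [Q]} {\it There exists $\kappa$ such that $P(wv)\leq\kappa P(w)P(v)$ for all words $w,v$.}

\noindent{\bf [PC]} {\it The collection $\M_n$ is deterministic and ${\rm Card}(\M_n)\leq n^\alpha$ for some $\alpha>0$.}

\medskip
\noindent{\bf Comments:} {\bf [B]} is weaker than geometric $\phi$-mixing. Both {\bf [B]} and {\bf [Q]} hold when the $\psi$-mixing coefficients satisfy $\psi(k)\leq Ce^{-ck}$ for all $k\geq1$.

The basic example is a \emph{H\"older kernel}. Such a kernel satisfies {\bf [N]} and, for some $\rho<1$, $|P_\infty(b|x)-P_\infty(b|y)|\leq C\rho^k$ whenever $x$ and $y$ share their last $k$ letters. It has a unique stationary law, which satisfies {\bf [B]} with constants depending only on $a,p,C,\rho$, by the classical coupling argument (see \cite{BFG99}). Multiplying the ratios of the successive transitions gives, for all $v,x,y$,
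\begin{equation}\label{gibbs}
\p(X_0^{|v|-1}=v\mid X_{-\infty}^{-1}=x)\leq\kappa\,\p(X_0^{|v|-1}=v\mid X_{-\infty}^{-1}=y),
\end{equation}
which implies {\bf [Q]}.

\medskip
The letters $c,C$ denote positive constants, which may change at each occurrence. Unless otherwise stated, they depend only on $a$ and on the constants of the assumptions in force. All statements are for $n$ larger than such a constant. We set
$$\theta=1-p,\qquad L=\left\lceil\frac{6\ln n}{\ln(1/\theta)}\right\rceil,\qquad h=\lceil(\ln n)^2\rceil,\qquad\gamma=12a+28.$$
We have not tried to optimize $\gamma$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-Ce^{-ch}$. This property is stable under intersections of polynomially many events. A word is \emph{frequent} if $\mu_w\geq h^4$, and \emph{rare} otherwise.

\subsection{Concentration of the ideal penalty}

Let $\Pi_w$ be a vector of independent Poisson variables with means $\mu_wP_w(b)$, $b\in A$. We define the complexity $D_T$ and the risk $R_T$ by
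$$D_w=\mu_w\,\E\,\KL(P_w,q_{\Pi_w}),\qquad D_T=\sum_{w\in T}D_w,\qquad R_T=nB_T+D_T.$$

\begin{prop}\label{conc}
Assume {\bf [N]}, {\bf [B]} and {\bf [Q]}. There is a random variable $\Gamma_n$ such that, for each tree $T$ of depth at most $L$, w.o.p.,
\begin{equation}\label{c1}
|n\ell(\hat P_T)-R_T|+|\CV(T)-\Gamma_n-R_T|\leq\frac{CR_T}h+h^\gamma.
\end{equation}
If all the leaves of $T$ are frequent, {\bf [Q]} is not needed, $|D_T-d_T/2|\leq Cd_T/h$ and, w.o.p.,
\begin{equation}\label{c2}
|\pen_W(T)-d_T|\leq Cd_T/h.
\end{equation}
\end{prop}

\noindent{\bf Comments:} On the frequent leaves, the estimation error is nearly the squared norm of an empirical process. We apply Lerasle's inequality to it after a block coupling, as was done in \cite{Le11} for the marginal density of a mixing sequence. On the rare leaves there is no quadratic expansion, and the counts of overlapping words are strongly dependent. The unbiasedness of resampling survives there as an identity for Poisson variables, and Lemma \ref{rare} transfers it to the chain.

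\subsection{Results on the slope heuristic}

\begin{theo}\label{slope}
Assume {\bf [N]}, {\bf [B]}, {\bf [PC]}, and that all the leaves of the trees of $\M_n$ are frequent. Let $\pen(T)=Kd_T$ for a fixed $K\geq0$.
\begin{enumerate}
\item Let $K<1/2$ and let $T^*$ have maximal dimension in $\M_n$. If $nB_{T^*}+h^\gamma=o(d_{T^*})$, then $d_{\hat T}/d_{T^*}\to1$ almost surely.
\item Let $K>1/2$ and $c_K=\max\{2K-1,(2K-1)^{-1}\}$. There is a constant $C_K$ such that, w.o.p., $d_{\hat T}\leq C_K(\min_{T\in\M_n}R_T+h^\gamma)$ and
$$\ell(\hat P_{\hat T})\leq\Big(c_K+\frac{C_K}h\Big)\min_{T\in\M_n}\ell(\hat P_T)+\frac{C_Kh^\gamma}n.$$
\end{enumerate}
\end{theo}

\noindent{\bf Comments:} Since $c_1=1$, the three predictions of the heuristic hold with $K_{\min}=1/2$. Neither the restriction to frequent leaves nor {\bf [PC]} can be dropped, see Proposition \ref{aic} and Theorem \ref{lower}.

\subsection{Resampling penalties}

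The resampling penalty needs no restriction on the leaves.

\begin{theo}\label{resamp}
Assume {\bf [N]}, {\bf [B]}, {\bf [Q]}, {\bf [PC]}, and let $\pen=\pen_W$. With probability at least $1-Cn^{-4}$,
$$\ell(\hat P_{\hat T})\leq\Big(1+\frac C{(\ln n)^2}\Big)\min_{T\in\M_n}\ell(\hat P_T)+\frac{C(\ln n)^{2\gamma}}n.$$
\end{theo}

\section{Two classical collections}\label{S3}

\subsection{Markov models}

In this subsection, $\M_n=\{A^r:0\leq r\leq r_n\}$. The remainder term can then be removed under Shibata's condition that the order is infinite.

\begin{theo}\label{markov}
Assume {\bf [N]}, {\bf [B]}, {\bf [Q]}, and that $(X_i)$ is not a Markov chain of finite order. For every sequence $(r_n)$, the penalty $\pen_W$ is optimal:
$$\frac{\ell(\hat P_{\hat T})}{\min_{r\leq r_n}\ell(\hat P_{A^r})}\longrightarrow1\quad\text{in probability}.$$
The same holds for AIC if $r_n\leq c_0\ln n$ with $c_0<1/\ln(1/p)$.
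\end{theo}

\begin{prop}\label{aic}
There is a binary H\"older kernel with the following property. If $r_n\geq2\ln n$ and $\pen(T)=K_nd_T$ with $\inf_nK_n>0$, then, for some $c>0$,
$$\p\Big(\ell(\hat P_{\hat T})\geq c\,n^{1/100}\min_{r\leq r_n}\ell(\hat P_{A^r})\Big)\longrightarrow1.$$
\end{prop}

\noindent{\bf Comments:} Shibata's theorem therefore extends to finite alphabets for the resampling penalty, but not for AIC. In the example, the good models have more than $n$ parameters and a complexity $D_T$ much smaller than $n$. This is a strong form of the warning against the linear dimension given in \cite{Le09}.

\subsection{All context trees}

Now let $\M_n$ be the set of all trees of depth at most $r_n$. The leading constant $1$ is then out of reach.

\begin{theo}\label{lower}
Let $a=2$, $\ln n\leq r_n\leq n^{1/3}$ and $0<C_0<2\ln2$. Let $(\hat Q_n)$ be any sequence of estimators whose values are kernels of memory at most $r_n$. There is a H\"older kernel for which
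$$\limsup_{n\to\infty}\ \p\Big(\ell(\hat Q_n)\geq C_0\min_{T\in\M_n}\ell(\hat P_T)+n^{-0.96}\Big)=1.$$
This remains true if the minimum is restricted to trees whose leaves satisfy $\mu_w\geq\sqrt n$.
\end{theo}

Only a constant is lost, however. Let $\mathcal Q_T$ be the set of kernels that are constant on the leaves of $T$ and have all their entries at least $p$. Let $(\tilde T,\tilde P)$ minimize
$$-\sum_{i=1}^n\ln Q(X_i|X_{-\infty}^{i-1})+K|T|\qquad\text{over }T\in\M_n,\ Q\in\mathcal Q_T.$$

\begin{theo}\label{all}
Assume {\bf [N]} and {\bf [B]}. There exist $K_0$ and $C$, depending only on $a$ and $p$, such that, for all $K\geq K_0$ and all $r_n$,
$$\E\,\ell(\tilde P)\leq C\min_{T\in\M_n}\Big\{B_T+\frac{K|T|}n\Big\}.$$
\end{theo}

\noindent{\bf Comments:}
\begin{itemize}
\item Theorem \ref{lower} covers every data-driven penalty, including the output of the slope algorithm, and it already applies to trees with frequent contexts as in \cite{GL11}. Its proof adapts the sparse signals of Donoho \& Johnstone \cite{DJ94}.
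\item Theorem \ref{all} replaces the term $|T|\ln n/n$ of \cite{GL11} by $|T|/n$, and it removes the restrictions on depths and counts. The estimator requires a known lower bound $p$. Bounds without logarithms were obtained by Catoni \cite{Ca04} for exchangeable data, and by Baraud, Comte \& Viennet \cite{BCV01} in autoregression. We follow the scheme of the latter paper. It rests on an equivalence of empirical and true norms, which fails on rare leaves and is replaced here by Lemma \ref{counts}.
\item We do not determine the best possible constant for this collection.
\end{itemize}

\section{Proofs}\label{S4}

\subsection{Technical lemmas}

We use two consequences of {\bf [N]} throughout. First, given the past, a word $v$ has conditional probability between $p^{|v|}$ and $\theta^{|v|}$. Second, for probability vectors $\pi,\pi'$ with entries at least $p$,
\begin{equation}\label{equiv}
\KL(\pi,\pi')\asymp\|\pi-\pi'\|^2\asymp\|\ln(\pi/\pi')\|^2,
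\end{equation}
with constants depending only on $a$ and $p$. Norms of vectors are Euclidean. We split $\{1,\dots,n\}$ into consecutive \emph{cells} of length $h$, the last one being possibly shorter.

Let $\Omega_0$ be the event that the words $X_{i-L}^{i-1}$, $1\leq i\leq n$, are distinct. For $i<j$, given $X_{-\infty}^{j-L-1}$, the equality $X_{j-L}^{j-1}=X_{i-L}^{i-1}$ determines $X_{j-L}^{j-1}$ letter by letter. Hence $\p(\Omega_0^c)\leq n^2\theta^L\leq n^{-4}$. Let $\Omega_1$ be the event that
\begin{equation}\label{O1}
|\bN_w(b)-\mu_wP_w(b)|\leq C(h\sqrt{\mu_w}+h^2)\qquad\text{for all }|w|\leq L,\ b\in A.
\end{equation}
It holds w.o.p.\ by Lemma \ref{mix}. For $\bk\in\N^A$, define
\begin{align*}
H_w(\bk)&=\mu_w\KL(P_w,q_\bk),&F_w(\bk)&=\sum_bk_b\ln\frac{P_w(b)}{q_{\bk-e_b}(b)},\\
G_w(\bk)&=\sum_bk_b\ln\frac{k_b}{|\bk|P_w(b)},&\chi_w^2(\bk)&=\sum_b\frac{(k_b-|\bk|P_w(b))^2}{\mu_wP_w(b)}.
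\end{align*}
With $\En_n(T)=-\sum_{i=1}^n\ln P_T(X_i|X_{-\infty}^{i-1})$, we have
\begin{equation}\label{dec}
n\ell(\hat P_T)=nB_T+\sum_{w\in T}H_w(\bN_w),\qquad\CV(T)=\En_n(T)+\sum_{w\in T}F_w(\bN_w),
\end{equation}
and $\pen_W(T)=\sum_{w\in T}(F_w+G_w)(\bN_w)$.

\begin{lemma}\label{leaf}
(i) There is $\delta_0>0$ such that, if $1/\mu_w\leq\delta\leq\delta_0$ and $|k_b-\mu_wP_w(b)|\leq\delta\mu_w$ for all $b$, then, at the point $\bk$,
$$|H_w-\chi_w^2/2|+|G_w-\chi_w^2/2|\leq C\delta(1+\chi_w^2),\qquad|F_w+G_w-(a-1)|\leq C\delta.$$
(ii) We have $\E F_w(\Pi_w)=\E H_w(\Pi_w)=D_w$, $|D_w-(a-1)/2|\leq C\mu_w^{-1/4}$, and
\begin{equation}\label{Dw}
c\min\{1,\ \mu_w^2+\mu_w\KL(P_w,q_0)\}\leq D_w\leq C\min\{1,\mu_w\}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\bar q=\bk/|\bk|$. Then $|\bk|=\mu_w(1+O(\delta))$, $\bar q=P_w+O(\delta)$ and $q_\bk=\bar q+O(1/\mu_w)$. The first bound follows from the second order expansion of $\KL$. The second one follows from
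$$F_w+G_w=\sum_bk_b\ln\frac{k_b}{k_b-1/2}+|\bk|\ln\frac{|\bk|-1+a/2}{|\bk|}=a-1+O(1/\mu_w).$$

(ii) The first claim follows from the Poisson identity
$$\E[\Pi_w(b)f(\Pi_w-e_b)]=\mu_wP_w(b)\,\E f(\Pi_w).$$
We also have $\E\chi_w^2(\Pi_w)=a-1$ and $0\leq H_w(\bk)\leq\mu_w\ln(2|\bk|+a)$.

If $\mu_w$ exceeds a large constant, apply (i) with $\delta=\mu_w^{-1/4}$. Its hypothesis fails for $\Pi_w$ with probability at most $Ce^{-c\sqrt{\mu_w}}$, and the second moments of $H_w$ and $\chi_w^2$ are polynomially bounded in $\mu_w$. This gives $|D_w-(a-1)/2|\leq C\mu_w^{-1/4}$, hence (\ref{Dw}).

If $\mu_w$ is bounded, then $D_w\leq C\mu_w$ and
$$D_w\geq\mu_we^{-\mu_w}\Big(\KL(P_w,q_0)+p\mu_w\sum_b\KL(P_w,q_{e_b})\Big).$$
The last sum is at least $c$ by Pinsker's inequality, because the laws $q_{e_b}$ are distinct.
\end{proof}

\begin{lemma}[Frequent leaves]\label{freq}
Assume {\bf [N]} and {\bf [B]}. Let $W\neq\emptyset$ be the set of frequent leaves of a tree $T$. Put $d=(a-1)|W|$, $\mu_*=\min_{w\in W}\mu_w$ and $V=1+h\min\{1,\sqrt{nB_T/\mu_*}\}$. For $\eta\in[1/h,1]$ and $x\geq1$, with probability at least $1-8e^{-x}-Ce^{-ch}$,
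$$\Big|\sum_{w\in W}\chi_w^2(\bN_w)-d\Big|\leq C\Big(\eta R_T+\frac{Vx}\eta+\frac{h^6x^2}{\mu_*\eta^3}\Big).$$
\end{lemma}

\begin{proof}
Frequent words have length less than $L$, and $d\leq CR_T$ by (\ref{Dw}). Define centered vectors $\phi_i\in\R^{W\times A}$ by
$$\phi_i(w,b)={\bf 1}\{X_{i-|w|}^{i-1}=w\}\,\frac{{\bf 1}\{X_i=b\}-P_w(b)}{\sqrt{P(wb)}}.$$
The sum under study is $\|S\|^2$, where $S=n^{-1/2}\sum_{i=1}^n\phi_i$. The covariance matrix of $\phi_0$ is an orthogonal projection of rank $d$, and $\|\phi_0\|^2\leq Cn/\mu_*$. By (\ref{equiv}),
$$\E\big\|\E(\phi_k|X_{-\infty}^{k-1})\big\|^2\leq CnB_T/\mu_*.$$
Conditioning and Cauchy--Schwarz then give, for $k\geq1$ and $\|t\|\leq1$,
$$|\E\langle\phi_0,\phi_k\rangle|\leq C\sqrt{d\,nB_T/\mu_*}\leq\frac{CR_T}{h^2},\qquad|\E\langle t,\phi_0\rangle\langle t,\phi_k\rangle|\leq C\min\{1,\sqrt{nB_T/\mu_*}\}.$$
For $k>h$, both quantities are at most $n^{-3}$ by Lemma \ref{mix}. Thus, for every interval $I\subset\{1,\dots,n\}$,
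\begin{equation}\label{var}
\Big|\frac1{|I|}\E\Big\|\sum_{i\in I}\phi_i\Big\|^2-d\Big|\leq\frac{CR_T}h,\qquad\frac1{|I|}\E\Big\langle t,\sum_{i\in I}\phi_i\Big\rangle^2\leq CV.
\end{equation}

Cut $\{1,\dots,n\}$ into $\lfloor n/(h^3+h)\rfloor$ pairs of consecutive intervals of lengths $h^3$ and $h$, and a remainder. Write $S=S_1+S_2+S_3$ for the contributions of the long intervals, the short intervals and the remainder. Then $\|S_3\|^2\leq Ch^6/\mu_*$.

By Lemma \ref{mix}, up to an error $Ce^{-ch}$ in probability, each of $S_1$ and $S_2$ is a sum of i.i.d.\ centered vectors with squared norms at most $Ch^6/\mu_*$. By (\ref{var}), the expected squared norms of these independent sums are $d+O(R_T/h)$ and $O(R_T/h^2)$. Proposition \ref{lerasle} shows that $\|S_1\|^2$ satisfies the announced bound and that
$$\|S_2\|^2\leq C(R_T/h^2+Vx+h^6x^2/\mu_*).$$
We conclude with $\big|\|S\|^2-\|S_1\|^2\big|\leq\eta\|S_1\|^2+2\|S_2+S_3\|^2/\eta$.
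\end{proof}

\begin{lemma}[Rare leaves]\label{rare}
Assume {\bf [N]}, {\bf [B]} and {\bf [Q]}, and fix an integer $j\geq1$. Let $W$ be the set of rare leaves of a tree of depth at most $L$. Let $c_w\in[0,1]$ be deterministic weights and let $1\leq|\bk|\leq2h^4$. With coordinatewise inequalities, put
$$Z=\sum_{w\in W}c_w{\bf 1}\{\bN_w\geq\bk\},\qquad z=\sum_{w\in W}c_w\p(\Pi_w\geq\bk).$$
Then, w.o.p., $|Z-z|\leq C(h^{-j}z+h^{2j+10})$, where the constants may depend on $j$.
\end{lemma}

\begin{proof}
Let $s=2h^{j+4}$. For $\sigma=1,\dots,s$, delete the cells whose index equals $\sigma$ modulo $s$, and let $Z_\sigma$ be computed from the counts at the remaining times. The event $\bN_w\geq\bk$ is witnessed by $|\bk|$ times, so it is destroyed for at most $|\bk|$ values of $\sigma$. Therefore
\begin{equation}\label{sand}
(1-h^{-j})Z\leq\frac1s\sum_{\sigma=1}^sZ_\sigma\leq Z.
\end{equation}
Fix $\sigma$. The remaining times form intervals $I_1,I_2,\dots$ of length at most $sh$, separated by $h$ times. Their total length is $n_\sigma\geq(1-2/s)n$. By Lemma \ref{mix}, we may treat these intervals as independent, and we do so from now on.

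\emph{Concentration.} Let $Z_\sigma^{(l)}$ be obtained by deleting $I_l$ as well. Each time has a single context, so $0\leq Z_\sigma-Z_\sigma^{(l)}\leq sh$. The witness argument gives $\sum_l(Z_\sigma-Z_\sigma^{(l)})\leq2h^4Z_\sigma$. By Proposition \ref{self}, w.o.p.,
$$|Z_\sigma-\E Z_\sigma|\leq h^{-j}\E Z_\sigma+Csh^{j+6}.$$

\emph{Repetitions.} Suppose that the times $i$ and $i+k$ have the same context $w$, and let $v=X_i^{i+k-1}$. Then $w$ is a suffix of $wv$, hence, by induction, of the periodic past $\cdots vvv$. So $w=w(v)$ is determined by $v$. By {\bf [Q]}, the probability that two given times have the same rare context is at most
\begin{equation}\label{rep}
\sum_{v\in A^k:\,w(v)\in W}P(w(v)v)\leq\kappa h^4/n.
\end{equation}

\emph{Expectation.} For a random vector $Y$ in $\N^A$, put $\tau(Y)=\E[|Y|(|Y|-1)]$. Then $\p(|Y|\geq2)\leq\tau(Y)$ and $\sum_b|\p(Y=e_b)-\E Y_b|\leq\tau(Y)$. Hence the laws of two vectors $Y,Y'$ with equal means are within $2\tau(Y)+2\tau(Y')$ in total variation.

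Apply this to the counts of $w$ in $I_l$ and to the Poisson vector with the same mean. By (\ref{rep}) and $\sum_{w\in W}P(w)^2\leq h^4/n$, the sum of these distances over $w$ and $l$ is at most $C\sum_l|I_l|^2h^4/n\leq Csh^5$. Thus $|\E Z_\sigma-z_\sigma|\leq Csh^5$, where $z_\sigma$ is defined as $z$ with $n_\sigma$ in place of $n$. Finally, thinning the Poisson vectors gives
$$(1-2h^{-j})z\leq(n_\sigma/n)^{|\bk|}z\leq z_\sigma\leq z.$$

Each $Z_\sigma$ therefore satisfies the announced bound w.o.p., and (\ref{sand}) concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{conc}}

We work on $\Omega_1$ and estimate the terms of (\ref{dec}).

\emph{The bias.} Let $\Gamma_n=\En_n(A^L)-nB_{A^L}$ and $f_i=\ln(P_{A^L}/P_T)(X_i|X_{-\infty}^{i-1})$. Then $\E f_0=B_T-B_{A^L}$, and $\E f_0^2\leq C\E f_0\leq CB_T$ by (\ref{equiv}). By Lemma \ref{mix}, w.o.p.,
$$|\En_n(T)-\Gamma_n-nB_T|=\Big|\sum_{i=1}^n(f_i-\E f_0)\Big|\leq R_T/h+Ch^3.$$

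\emph{The frequent leaves.} By (\ref{O1}), Lemma \ref{leaf}(i) applies to each of them with $\delta=C/h$. Moreover, $|D_w-(a-1)/2|\leq C/h$. This proves (\ref{c2}) and the bound on $|D_T-d_T/2|$. With the notation of Lemma \ref{freq}, it also gives, for $J=H$ and $J=F$,
\begin{equation}\label{fr}
\Big|\sum_{w\in W}(J_w(\bN_w)-D_w)\Big|\leq\frac{Cd}h+C\Big|\sum_{w\in W}\chi_w^2(\bN_w)-d\Big|.
\end{equation}
By that lemma with $\eta=1/h$ and $x=h$, the right-hand side is at most $C(R_T/h+h^7)$ w.o.p. Assumption {\bf [Q]} has not been used so far.

\emph{The rare leaves.} Let $W$ now be the set of rare leaves. On $\Omega_1$, they satisfy $N_w\leq2h^4$. Let $F_w^0(\bk)=\sum_bk_b\ln(aP_w(b))$. The sum $\sum_{w\in W}F_w^0(\bN_w)$ has the form $\sum_if_i$ with $f_i$ bounded, and its mean is $\sum_{w\in W}\E F_w^0(\Pi_w)$. By (\ref{equiv}) and (\ref{Dw}),
$$n\E f_0^2\leq C\sum_{w\in W}\mu_w\KL(P_w,q_0)\leq Ch^4D_T.$$
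By Lemma \ref{mix}, this sum is w.o.p.\ within $D_T/h+Ch^7$ of its mean.

It remains to treat $J_w=F_w-F_w^0$ and $J_w=H_w-H_w(0)$. The first function vanishes for $|\bk|\leq1$. In both cases, $J_w(0)=0$, $|J_w(e_b)|\leq C\mu_w$, and $|J_w(\bk)|\leq Ch^5$ for $|\bk|\leq2h^4$. By inclusion-exclusion, whenever $|\bN|\leq2h^4$,
\begin{equation}\label{mob}
J_w(\bN)=\sum_{1\leq|\bk|\leq2h^4}c_w(\bk){\bf 1}\{\bN\geq\bk\},\qquad c_w(\bk)=\sum_{e\in\{0,1\}^A,\,e\leq\bk}(-1)^{|e|}J_w(\bk-e).
\end{equation}
We have $|c_w(\bk)|\leq Ch^5$. Since $\p(|\Pi_w|\geq1)\leq\mu_w$ and $\p(|\Pi_w|\geq2)\leq\mu_w^2$, (\ref{Dw}) gives
$$|c_w(\bk)|\,\p(\Pi_w\geq\bk)\leq Ch^5\min\{1,\mu_w^2\}\leq Ch^5D_w.$$
Formula (\ref{mob}) fails for $\bN=\Pi_w$ with probability at most $e^{-ch^4}$. There are at most $a^L$ leaves, so by Cauchy--Schwarz the total effect on the expectations is $o(1)$.

For each of the $O(h^{4a})$ vectors $\bk$, apply Lemma \ref{rare} with $j=4a+6$ to the positive and negative parts of $c_w(\bk)/(Ch^5)$. We obtain, w.o.p.,
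$$\Big|\sum_{w\in W}\big(J_w(\bN_w)-\E J_w(\Pi_w)\big)\Big|\leq C(D_T/h+h^{12a+27}).$$
Since $\E F_w(\Pi_w)=\E H_w(\Pi_w)=D_w$, the three steps give (\ref{c1}).\qed

\subsection{Proofs of Theorems \ref{slope} and \ref{resamp}}

In the setting of Theorem \ref{slope}, Proposition \ref{conc} holds w.o.p.\ for all $T\in\M_n$ at once. It gives $R_T=(1+O(1/h))(nB_T+d_T/2)$ and
\begin{equation}\label{crit}
\Lk_n(T)+Kd_T-\Gamma_n=nB_T+(K-1/2)d_T+O(R_T/h+h^\gamma).
\end{equation}
If $K<1/2$, this is at least $-(1/2-K+C/h)d_T-Ch^\gamma$ for all $T$, and it equals $-(1/2-K+o(1))d_{T^*}$ at $T^*$. The first point follows by the Borel--Cantelli lemma.

If $K>1/2$, the main term of (\ref{crit}) lies between $\min\{1,2K-1\}$ and $\max\{1,2K-1\}$ times $nB_T+d_T/2$. Hence $R_{\hat T}\leq(c_K+C_K/h)\min_TR_T+C_Kh^\gamma$. The second point follows from $d_T\leq CR_T$ and (\ref{c1}).

For Theorem \ref{resamp}, let $T^L$ be obtained from $T$ by keeping the last $L$ letters of each longer leaf. On $\Omega_0$, a word of length at least $L$ occurs at most once, and its occurrence contributes $\ln a$ to $\CV$. Thus $\CV(T)=\CV(T^L)$. The two estimators differ only on pasts ending with one of the words $X_{i-L}^{i-1}$. These pasts have probability at most $n^{-5}$, and where the estimators differ, both are at least $1/(a+2)$. So the losses differ by at most $Cn^{-5}$.

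We may therefore assume that all depths are at most $L$. Then (\ref{c1}) holds w.o.p.\ for all $T\in\M_n$. It gives $R_{\hat T}\leq(1+C/h)\min_TR_T+Ch^\gamma$, and then the result.\qed

\subsection{Proof of Theorem \ref{markov}}

We write $r$ for $A^r$ and let the constants depend on the process. By assumption, $B_r>0$ for all $r$, and $B_r\to0$ by martingale convergence. Therefore
$$\sum_{w\in A^r}P(w)\KL(P_w,q_0)=\ell(q_0)-B_r\geq B_0/2$$
for all $r$ larger than some $r_0$. Since $\mu_w\KL(P_w,q_0)\leq n\theta^r\ln a$, (\ref{Dw}) gives $D_r\geq c\min\{n,\theta^{-r}\}$ for these $r$. As $R_r\geq nB_r\to\infty$ for each fixed $r$, we deduce
\begin{equation}\label{sum}
\sum_{r\leq L}1/R_r\longrightarrow0.
\end{equation}
In particular $R_L\geq cn$, so the truncation used above allows us to assume $r_n\leq L$.

If $\min_{r\leq r_n}R_r\geq h^{\gamma+1}$, then (\ref{c1}) shows that the ratio is $1+O(1/h)$ w.o.p. Otherwise, (\ref{c1}) shows that, w.o.p., both the selected order and the best one belong to
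$$\mathcal S=\{r\leq r_n:R_r\leq2h^{\gamma+1}\}.$$
The lower bound on $D_r$ gives $\bar r:=\max\mathcal S=O(\ln\ln n)$. Hence, for $r\in\mathcal S$, all leaves are frequent, and $\mu_*\geq n^{0.9}$ and $V\leq2$ in Lemma \ref{freq}. Fix $\eta\in(0,1)$ and apply that lemma with $x=\eta^2R_r$. By (\ref{fr}) and (\ref{sum}), with probability tending to $1$, both $\sum_wH_w(\bN_w)$ and $\sum_wF_w(\bN_w)$ are within $C\eta R_r$ of $D_r$, for all $r\in\mathcal S$.

For the bias, let $f_i=\ln(P_{A^{\bar r}}/P_{A^r})(X_i|X_{-\infty}^{i-1})$. Then $\E f_0=B_r-B_{\bar r}$, $\E f_0^2\leq CR_r/n$ and $\|f_0\|_\infty^2\leq p^{-\bar r-1}\E f_0^2\leq n^{-0.8}$. Writing $P_\infty=(P_\infty-P_{A^{\bar r}})+P_{A^{\bar r}}$, we get
$$\E\big|\E(f_k|X_{-\infty}^{k-1})\big|\leq C\|f_0\|_\infty\sqrt{B_{\bar r}}+B_r\leq n^{-0.8}.$$
So $|{\rm Cov}(f_0,f_k)|\leq2n^{-1.2}$ for $k\geq1$, and it is at most $n^{-3}$ for $k>h$ by Lemma \ref{mix}. Consequently $\Var(\sum_{i=1}^nf_i)\leq CR_r$.

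Let $\Gamma_n'=\En_n(\bar r)-nB_{\bar r}$. By Chebyshev's inequality, (\ref{sum}) and (\ref{dec}), with probability tending to $1$,
$$|n\ell(\hat P_{A^r})-R_r|+|\CV(r)-\Gamma_n'-R_r|\leq C\eta R_r\qquad\text{for all }r\in\mathcal S.$$
Since $\eta$ is arbitrary, the first claim follows. If $r_n\leq c_0\ln n$, all leaves are frequent. By (\ref{c2}), the bounds used for $\CV$ then hold for AIC too.\qed

\subsection{Proof of Proposition \ref{aic}}

Take $A=\{0,1\}$, $\rho=2^{-1/40}$ and
$$P_\infty(1|x)=\frac1{20}+Y(x),\qquad Y(x)=\frac{1-\rho}{20}\sum_{k\geq1}\rho^{k-1}x_{-k}.$$
Then $P_\infty(1|X_{-\infty}^{-1})$ is a function of $X_{-r}^{-1}$ plus $\rho^rY(X_{-\infty}^{-r-1})$. By (\ref{gibbs}), the law of $X_{-\infty}^{-r-1}$ given $X_{-r}^{-1}$ has density at least $1/\kappa$ with respect to $P$. The conditional variance of $Y$ is thus bounded below, and (\ref{equiv}) gives $B_{A^r}\asymp2^{-r/20}$.

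Since $\Lk_n\geq0$ and $\Lk_n(A^0)\leq n\ln2$, the selected order satisfies $2^{\hat r}\leq1+n\ln2/K_n$. Hence $\ell(\hat P_{\hat T})\geq cn^{-0.05}$.

On the other hand, take $r=\lfloor1.2\log_2n\rfloor\leq\min\{L,r_n\}$. Then $B_{A^r}\leq Cn^{-0.06}$. As $P_w(1)\leq0.1$ for all $w$, (\ref{Dw}) gives
$$D_{A^r}\leq C\sum_{w\in A^r}\sqrt{\mu_w}\leq C\sqrt n\,(\sqrt{0.1}+\sqrt{0.9})^r=C\sqrt n\,(1.6)^{r/2}\leq Cn^{0.91}.$$
By Proposition \ref{conc}, $\ell(\hat P_{A^r})\leq Cn^{-0.06}$ w.o.p.\qed

\subsection{Proof of Theorem \ref{lower}}

Let $A=\{-1,1\}$. We write kernels as $(1+bg(x))/2$ and denote the stationary law by $P^g$. Fix $\epsilon\in(0,1/2)$ with $2(1-\epsilon)^4\ln2>C_0$. Let $\mathcal G$ be the set of sums $g=\sum_jg_j$, where $g_j$ has memory $m_j$ and $\sum_j2^{m_j}\|g_j\|_\infty\leq\epsilon$. These are H\"older kernels with $p=1/4$ and common constants. The map $g\mapsto P^g$ is continuous on $\mathcal G$ for the uniform norm and the weak topology, because any limit point is stationary for the limit kernel.

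If $\hat g$ represents $\hat Q_n$, Pinsker's inequality gives
$$\ell(\hat Q_n)\geq\Delta_n(g):=\frac12\int(\hat g-g)^2dP^g.$$

\emph{One perturbation.} Let $g\in\mathcal G$ be a finite sum with $\sum_j2^{m_j}\|g_j\|_\infty<\epsilon$. Put $k=\lfloor(\log_2n)/20\rfloor$ and $\lambda=2(1-\epsilon)k\ln2$, and take $n$ so large that $k$ exceeds the memory of $g$. For $w\in A^{2k}$, let $t_w=(\lambda/(nP^g(w)))^{1/2}$, so that $t_w\leq\sqrt\lambda\,n^{-0.4}$. Let $[w]$ be the set of pasts ending with $w$. For a map $\bv:A^k\to A^k$, define
$$g_\bv=g+\sum_{u\in A^k}t_{\bv(u)u}{\bf 1}_{[\bv(u)u]}.$$
Since $2^{2k}\max_wt_w\to0$, these functions belong to $\mathcal G$ for large $n$. Moreover,
\begin{equation}\label{ratio}
P^{g_\bv}(w)=(1+o(1))P^g(w)\qquad\text{uniformly in }\bv\text{ and }|w|\leq r_n.
\end{equation}
Indeed, the conditional probabilities of $w$ given a past have ratio $1+O(r_n\max_wt_w)=1+o(1)$. Under $g$ they depend on a fixed number of letters of that past, and the law of these letters converges by continuity. All this remains true if one term of $g_\bv$ is omitted.

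Fix $u$ and the values $\bv(u')$ for $u'\neq u$. Let $\p_v$ be the law of the sample when $\bv(u)=v$, and let $\p_\circ$ be its law when the term $u$ is omitted. By (\ref{ratio}), $\ln(d\p_v/d\p_\circ)$ is $o(1)$ plus one term for each occurrence of the context $vu$. Under $\p_v$, each term has conditional mean at most $t_{vu}^2/(2(1-\epsilon^2))$ and conditional variance at most $Ct_{vu}^2$. As $nP^g(vu)\geq n^{0.8}$, Lemma \ref{mix} shows that the number of terms is $(1+o(1))nP^g(vu)$, in mean and in probability. The compensator is thus at most $(1+o(1))k\ln2/(1+\epsilon)$, and the martingale part has variance $O(k)$. Hence, uniformly,
\begin{equation}\label{LR}
\p_v\big(d\p_v/d\p_\circ>2^{(1-\epsilon/2)k}\big)=o(1).
\end{equation}

Consider the statistic
$$\hat S_u=\Big\{v\in A^k:\int_{[vu]}(\hat g-g)^2dP^g\geq\epsilon^2\lambda/n\Big\}.$$
Say that $u$ is \emph{found} if $\bv(u)\in\hat S_u$ and $|\hat S_u|\leq M:=1+\epsilon^{-2}$. By (\ref{LR}),
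$$2^{-k}\sum_v\p_v(v\in\hat S_u,\ |\hat S_u|\leq M)\leq o(1)+M2^{-\epsilon k/2}=o(1).$$
If $u$ is not found, then $\int_{[u]}(\hat g-g_\bv)^2dP^g\geq(1-\epsilon)^2\lambda/n$. This follows from the triangle inequality on $[\bv(u)u]$ when $\bv(u)\notin\hat S_u$, and from summing over $\hat S_u\setminus\{\bv(u)\}$ when $|\hat S_u|>M$.

Averaging over $\bv$, we find a map $\bv$ for which the expected proportion of found words is $o(1)$. By (\ref{ratio}), under $g_\bv$ and with probability $1-o(1)$,
\begin{equation}\label{big}
n\Delta_n(g_\bv)>(1-\epsilon)^4(\ln2)\,k2^k.
\end{equation}
Let $T_n$ be the smallest tree having all the words $\bv(u)u$ as leaves. It has $(k+1)2^k$ leaves and depth $2k\leq r_n$, and its bias under $g_\bv$ is zero.

\emph{Iteration.} Start from $g=0$ and repeat this construction at sample sizes $n_1<n_2<\cdots$, so that (\ref{big}) has probability larger than $1-1/j$ at step $j$. The sample space at step $j$ is finite. By continuity, this property and the bound $n_jB_{T_{n_j}}<1$ persist in a uniform neighborhood, in $\mathcal G$, of the $j$-th kernel. The perturbations tend to zero, so if $(n_j)$ grows fast enough, the limit kernel belongs to $\mathcal G$ and to all these neighborhoods.

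For this kernel and $n=n_j$, the leaves of $T_n$ satisfy $\mu_w\geq n^{0.8}$. Proposition \ref{conc} gives $n\ell(\hat P_{T_n})\leq(1+o(1))k2^k/2$ w.o.p. Since $n^{0.04}=o(2^k)$, comparison with (\ref{big}) ends the proof.\qed

\subsection{Proof of Theorem \ref{all}}

In this subsection, the constants depend only on $a$ and $p$. The constants of {\bf [B]} only affect how large $n$ must be. For a set $S$ of words, put $N(S)=\sum_{w\in S}N_w$ and $\mu(S)=\sum_{w\in S}\mu_w$.

\begin{lemma}\label{counts}
With probability at least $1-1/n$, for every tree $T$ and every $S\subset T$,
$$|N(S)-\mu(S)|\leq\mu(S)/4+C|T|.$$
\end{lemma}

\begin{proof}
Let $L_1=\ln n/(2\ln(1/p))$. A leaf shorter than $L_1$ has $\mu_w\geq\sqrt n$, so $|N_w-\mu_w|\leq\mu_w/4$ on $\Omega_1$. A leaf longer than $L$ has $|N_w-\mu_w|\leq1$ on $\Omega_0$. We may thus assume that the lengths of the words of $S$ lie in $[L_1,L]$.

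Let $s=\lfloor L_1/(2a)\rfloor$. Call \emph{bush} a connected set of at most $as$ nodes whose shortest word $u$ satisfies $L_1/2\leq|u|\leq L$. Let $S'$ be a subset of a bush, made of words of length at most $L$, none of which is a suffix of another. There are at most $n^C$ such sets, since each is described by $u$ and by $a+1$ bits per node.

Let $Y$ be the number of times in a given cell at which the past ends with a word of $S'$. All these words end with $u$. So, given the past at such a time, the expected number of later such times in the cell is at most
$$\sum_{k=1}^h\theta^{\min\{k,|u|\}}\leq1+1/p.$$
By Markov's inequality, $\p(Y\geq k+k_0)\leq\p(Y\geq k)/2$ for all $k\geq1$, where $k_0=\lceil2+2/p\rceil$. Since $\p(Y\geq1)\leq\E Y$, there is a constant $t>0$ such that
$$\E e^{\pm t(Y-\E Y)}\leq e^{t\E Y/4}.$$
Apply Lemma \ref{mix}(i) to the odd cells and to the even cells, then Chernoff's bound and a union bound. With probability at least $1-n^{-2}$, for all such $S'$,
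\begin{equation}\label{bush}
|N(S')-\mu(S')|\leq\mu(S')/4+C\ln n.
\end{equation}

If $S\neq\emptyset$, then $T$ has between $L_1$ and $2|T|$ nodes. As long as $s$ nodes remain, choose a deepest node having at least $s$ remaining descendants, itself included, and remove them. Together with the leftover nodes, this cuts the tree into at most $1+2|T|/s\leq C|T|/\ln n$ connected pieces of size at most $as$. A piece that meets $S$ is a bush, because its shortest word has length at least $L_1-as$. Summing (\ref{bush}) over these pieces proves the lemma.
\end{proof}

Let $\Omega$ be the event of the lemma. Apply the lemma to $\{w\in T:N_w<\mu_w/2\}$ and to $\{w\in T:N_w>2\mu_w\}$. On $\Omega$, for every tree $T$,
\begin{equation}\label{bad}
\sum_{w\in T}\mu_w{\bf 1}\{N_w<\mu_w/2\}\leq C|T|,\qquad\sum_{w\in T}\frac{N_w}{1+\mu_w}\leq C|T|.
\end{equation}
Let $\nu_w=1+\mu_w+N_w$ and
$$M_w=\sum_{i=1}^n{\bf 1}\{X_{i-|w|}^{i-1}=w\}\big(e_{X_i}-P_\infty(\cdot|X_{-\infty}^{i-1})\big)\in\R^A.$$
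Each time has one context in $T$, so Hoeffding's lemma gives, for all $b$ and all real numbers $\lambda_w$,
$$\E\exp\sum_{w\in T}\big(\lambda_wM_w(b)-\lambda_w^2N_w/2\big)\leq1.$$
Following the method of mixtures \cite{PKL04}, integrate the $\lambda_w$ against independent centered Gaussian laws with variances $1/(1+\mu_w)$. We get $\E e^{U_{T,b}/2}\leq1$, where
$$U_{T,b}=\sum_{w\in T}\Big(\frac{M_w(b)^2}{\nu_w}-\ln\Big(1+\frac{N_w}{1+\mu_w}\Big)\Big).$$
There are at most $4^k$ trees with $k$ leaves. Hence $\xi=\ln(1+\sum_{T,b}8^{-|T|}e^{U_{T,b}/2})$ satisfies $\E\xi\leq\ln(1+a)$. By (\ref{bad}), on $\Omega$, for every tree $T$,
\begin{equation}\label{chi}
\sum_{w\in T}\|M_w\|^2/\nu_w\leq C(|T|+\xi).
\end{equation}

Fix $T\in\M_n$. Let $T'$ be the coarsest common refinement of $T$ and $\tilde T$, so that $|T'|\leq|T|+|\tilde T|$. Let $g_w\in\R^A$ be the value of $\ln(\tilde P/P_T)$ on $w\in T'$, and let
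$$\mathcal K(Q)=\sum_{i=1}^n\KL\big(P_\infty(\cdot|X_{-\infty}^{i-1}),Q(\cdot|X_{-\infty}^{i-1})\big).$$
Since $P_T\in\mathcal Q_T$, the definition of $(\tilde T,\tilde P)$ yields
$$\mathcal K(\tilde P)+K|\tilde T|\leq\mathcal K(P_T)+K|T|+\sum_{w\in T'}\langle M_w,g_w\rangle.$$
The vectors $g_w$ are bounded, so (\ref{bad}) and (\ref{equiv}) give, on $\Omega$,
\begin{equation}\label{norm}
\sum_{w\in T'}\nu_w\|g_w\|^2\leq3\sum_{w\in T'}N_w\|g_w\|^2+C|T'|\leq C\big(\mathcal K(\tilde P)+\mathcal K(P_T)+|T'|\big).
\end{equation}
By Cauchy--Schwarz, (\ref{chi}) and (\ref{norm}), there is $C_1\geq1$ such that
$$\sum_{w\in T'}\langle M_w,g_w\rangle\leq\tfrac12\big(\mathcal K(\tilde P)+\mathcal K(P_T)\big)+C_1(|T'|+\xi).$$
For $K\geq K_0=2C_1$, we deduce that
$$\mathcal K(\tilde P)+K|\tilde T|\leq3\mathcal K(P_T)+3K|T|+2C_1\xi.$$
Using (\ref{equiv}) and (\ref{norm}) again, on $\Omega$,
$$n\ell(\tilde P)\leq CnB_T+C\sum_{w\in T'}\mu_w\|g_w\|^2\leq C\big(nB_T+\mathcal K(P_T)+K|T|+\xi\big).$$
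We conclude with $\E\mathcal K(P_T)=nB_T$, $\ell(\tilde P)\leq\ln(1/p)$ and $\p(\Omega^c)\leq1/n$.\qed

\section{Appendix}\label{S5}

The first result is Corollary 6.6 of the arXiv version of \cite{Le09}, applied to the linear forms of norm at most $1$.

\begin{prop}[Lerasle]\label{lerasle}
Let $S$ be a sum of i.i.d.\ centered Euclidean vectors with norms at most $M$. Let $D=\E\|S\|^2$ and $v=\sup_{\|t\|\leq1}\E\langle t,S\rangle^2$. There is an absolute constant $C$ such that, for all $x>0$, with probability at least $1-4e^{-x}$,
$$\big|\|S\|^2-D\big|\leq C\big(D^{3/4}(Mx)^{1/2}+\sqrt{Dvx}+vx+M^2x^2\big).$$
\end{prop}

\noindent By Young's inequality, the right-hand side is at most $\eta D+C(vx/\eta+M^2x^2/\eta^3)$ for all $\eta\in(0,1]$. This is the form used above. The next result is due to McDiarmid \& Reed \cite{MR06}, see also \cite{BLM09}.

\begin{prop}\label{self}
Let $Z\geq0$ be a function of independent variables $Y_l$. Suppose that there are functions $Z^{(l)}$, not depending on $Y_l$, such that $0\leq Z-Z^{(l)}\leq M$ and $\sum_l(Z-Z^{(l)})\leq kZ$, with $k\geq1$. Then, for all $t>0$,
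$$\p(|Z-\E Z|\geq t)\leq2\exp\Big(-\frac{t^2}{2Mk(\E Z+t)}\Big).$$
\end{prop}

We end with the standard blocking argument, which goes with Berbee's coupling \cite{Be79}.

\begin{lemma}\label{mix}
Assume {\bf [B]}.
\begin{enumerate}
\item[(i)] Let $I_1,I_2,\dots$ be intervals of $\{1,\dots,n\}$ separated by at least $h$ times. The joint law of the blocks $(X_{i-L}^i)_{i\in I_l}$ is within $Ce^{-ch}$, in total variation, of the product of their laws.
\item[(ii)] Let $f_i=f(X_{i-L}^i)$ be centered vectors with $\|f_i\|^2\leq Cn$. Then $|\E\langle f_0,f_k\rangle|\leq n^{-3}$ for all $k>h$.
\item[(iii)] Let $f_i=f(X_{i-L}^i)$ be real. Then, w.o.p.,
$$\Big|\sum_{i=1}^n(f_i-\E f_0)\Big|\leq C\Big(h\sqrt{n\E f_0^2}+h^2\|f\|_\infty\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Separating the blocks one at a time bounds the distance in (i) by $n\beta(h-L)$. In (ii), the expectation is at most $2Cn\beta(h-L)$. For (iii), the centered sum over a cell $I$ is bounded by $2h\|f\|_\infty$ and has variance at most $h|I|\E f_0^2$. Apply (i) and Bernstein's inequality at level $e^{-h}$, separately to the odd and to the even cells.
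\end{proof}

\end{document}
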